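\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, tikz, hyperref}

\title[Shellability and homotopy types of increasing flip posets]{Shellability and homotopy types \\ of increasing flip posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\pl}{\mathsf{p}}
\newcommand{\nl}{\mathsf{n}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Des}{Des}

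\begin{document}

\begin{abstract}
We study the increasing flip poset of an arbitrary subword complex on an arbitrary Coxeter group.
We prove that each of its open intervals is contractible or homotopy equivalent to a sphere, and we determine which case occurs.
We then show that this poset need not be shellable, and that a single obstruction of rank two accounts for all failures.
Namely, CL-shellability, shellability and sequential Cohen--Macaulayness are each equivalent to the absence, in all root functions, of a subsequence $\beta\gamma\beta\gamma\beta$ formed by two distinct non-orthogonal inversions.
Shellability and the M\"obius function were previously obtained by V.~Pilaud and C.~Stump for double root free subword complexes on finite Coxeter groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a word~$\Q$ on the generators of a Coxeter group~$W$ and an element~$\rho \in W$, the subword complex~$\SC(\Q,\rho)$ of A.~Knutson and E.~Miller~\cite{KM} records the reduced expressions of~$\rho$ contained in~$\Q$.
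Its facets are related by flips, which are oriented by the order of the letters of~$\Q$.
The resulting increasing flip posets~$\Gamma(\Q,\rho)$ include the Cambrian lattices and natural orders on the multitriangulations of a convex polygon~\cite{PP, CLS, PS}.

For finite~$W$, V.~Pilaud and C.~Stump~\cite[Theorem~4.2]{PS} constructed an EL-labeling of the increasing flip \emph{graph}.
This graph is the Hasse diagram of~$\Gamma(\Q,\rho)$ only when the subword complex is double root free.
Under this hypothesis, they deduced that the \emph{poset} is shellable and computed its M\"obius function, generalizing results of M.~Kallipoliti and H.~M\"uhle~\cite{KallipolitiMuhle} on Cambrian lattices.
The hypothesis is restrictive: it fails for the word~$sss$, and for the $2$-triangulations of a heptagon.
It also delimits the recent polytopal realizations of subword complexes in~\cite{BGS, Li}.
We are not aware of any general result on the topology of~$\Gamma(\Q,\rho)$ in the presence of double roots.

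In this paper, we make no assumption on~$W$, $\Q$ or~$\rho$.
We first identify the increasing flip order with a componentwise Bruhat order, which extends the EL-labeling of~\cite{PS} to all Coxeter groups (Theorem~\ref{thm:bruhat}).
We then determine the homotopy type of every open interval of~$\Gamma(\Q,\rho)$: it is that of a point or of a sphere, and the answer is read from the two endpoints (Theorem~\ref{thm:homotopy}).
In particular, the M\"obius function only takes the values $0$, $1$ and~$-1$.

Our main result is a characterization of the shellable increasing flip posets (Theorem~\ref{thm:main}).
Shellability already fails for~$\Q = ststst$ in type~$A_2$.
We show that $\Gamma(\Q,\rho)$ is CL-shellable if no root function contains a subsequence~$\beta\gamma\beta\gamma\beta$, where $\beta$ and~$\gamma$ are distinct non-orthogonal inversions of~$\rho$, and that otherwise it is not even sequentially Cohen--Macaulay.
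For comparison, the hypothesis of~\cite{PS} excludes every subsequence~$\beta\beta\beta$.
It follows for instance that repeating letters of~$\Q$ never affects shellability, and that the increasing flip poset on the $k$-triangulations of an $N$-gon is not shellable when $k \ge 2$ and~$N \ge 2k+3$.


\section{Lexicographic shellability of graphs and posets}
\label{sec:posets}

\subsection{Edge labelings}

Consider a finite acyclic directed graph whose edges are labeled by integers.
A directed path is \defn{rising} if its labels strictly increase, and \defn{falling} if they weakly decrease.
Following~\cite{Bjorner, PS}, we speak of an \defn{EL-labeling} if, whenever there is a path from~$u$ to~$v$, exactly one such path is rising and its sequence of labels is lexicographically smallest.
A poset is \defn{EL-shellable} if its Hasse diagram has an EL-labeling.

\subsection{Recursive atom orderings}

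Let~$P$ be a finite poset with a minimum and a maximum~$\hat 1$.
Topological terms refer to order complexes, and shellability is meant in the non-pure sense of~\cite{BW}.
We write~$\Delta(u,v)$ for the order complex of the open interval~$(u,v)$, and we regard~$\{\varnothing\}$ as the sphere of dimension~$-1$.

A total order on the atoms of~$P$ is a \defn{recursive atom ordering} if~$P$ has length at most~$1$, or if the following conditions hold for each atom~$a$:
\begin{enumerate}
\item[(R1)] the interval~$[a,\hat 1]$ has a recursive atom ordering which starts with those of its atoms that lie above an atom of~$P$ preceding~$a$;
\item[(R2)] any element above both~$a$ and an atom preceding~$a$ is larger than or equal to one of these initial atoms of~$[a,\hat 1]$.
\end{enumerate}
The poset~$P$ is \defn{CL-shellable} if and only if it has a recursive atom ordering, and it is then shellable~\cite[Theorems~5.8 and~5.11]{BW}.
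Shellable complexes are sequentially Cohen--Macaulay over any field~\cite[Section~III.2]{Stanley}.

\subsection{Two topological tools}

The \defn{pure $d$-skeleton} of a simplicial complex is the subcomplex generated by its $d$-dimensional faces.
By~\cite[Theorem~3.3]{Duval}, a complex is sequentially Cohen--Macaulay if and only if all its pure skeleta are Cohen--Macaulay.
Since~$\Delta(u,v)$ is a link in the order complex of~$P$, this gives the following obstruction.

\begin{proposition}
\label{prop:SCM}
If the pure $d$-skeleton of~$\Delta(u,v)$ is disconnected for some~$u < v$ and some~$d \ge 1$, then~$P$ is not sequentially Cohen--Macaulay over any field.
\end{proposition}

We also use D.~Quillen's fiber lemma.

\begin{proposition}[{\cite[Proposition~1.6]{Quillen}}]
\label{prop:Quillen}
An order preserving map~$f : A \to B$ between finite posets is a homotopy equivalence if~$f^{-1}(B_{\le b})$ is contractible for all~$b \in B$.
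\end{proposition}


\section{Subword complexes on arbitrary Coxeter groups}
\label{sec:subwordComplexes}

\subsection{Coxeter systems}

We refer to~\cite{BB} for background.
Let~$(W,S)$ be a Coxeter system, possibly infinite, acting on its geometric representation.
Orthogonality refers to the invariant bilinear form.
We denote by~$\Phi = \Phi^+ \sqcup \Phi^-$ the root system, by~$\alpha_s$ the simple root of~$s \in S$, and by~$s_\beta$ the reflection of a root~$\beta$.
The \defn{inversions} of~$w \in W$ are the~$\ell(w)$ elements of~$\inv(w) := \Phi^+ \cap w(\Phi^-)$.

We write~$\le$ for the Bruhat order on~$W$.
For~$s \in S$, we set~$s \star w := \max(w,sw)$ and~$w \star s := \max(w,ws)$.
The lifting property~\cite[Proposition~2.2.7]{BB} has two standard consequences:
\begin{enumerate}
\item[(B1)] if~$y \le z$, then~$s \star y \le s \star z$;
\item[(B2)] if~$\ell(uy) = \ell(u)+\ell(y)$ and~$\ell(uz) = \ell(u)+\ell(z)$, then $uy \le uz \iff y \le z$.
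\end{enumerate}
The \defn{Demazure product}~$\delta(\Q)$ of a word~$\Q$ on~$S$ is the largest product of a subword of~$\Q$.
It satisfies~$\delta(s\Q) = s \star \delta(\Q)$ and~$\delta(\Q s) = \delta(\Q) \star s$, see~\cite[Section~3]{KM}.

\subsection{Facets, flips and roots}

Fix a word~$\Q = q_1 \cdots q_m$ on~$S$ which contains a reduced expression of~$\rho \in W$.
For~$X \subseteq [m] := \{1,\dots,m\}$, let~$\Q_X$ be the subword at the positions of~$X$, and let~$\bar X := [m] \ssm X$.
The \defn{facets} of the \defn{subword complex}~$\SC(\Q,\rho)$ are the sets~$I \subseteq [m]$ such that~$\Q_{\bar I}$ is a reduced expression of~$\rho$.
As in the pseudoline model of~\cite{PP}, the positions of~$\bar I$ are called the \defn{crossings} of~$I$.

If~$I$ and~$J = I \ssm i \cup j$ are two distinct facets with~$i < j$, we say that~$(i,j)$ is a \defn{flip} of~$I$ leading to~$J$, which \defn{flips out}~$i$ and \defn{flips in}~$j$.
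Thus all our flips are increasing, and they move a crossing to the left, from~$j$ to~$i$.
They are the edges of the \defn{increasing flip graph}~$\G(\Q,\rho)$, whose transitive closure is the \defn{increasing flip poset}~$\Gamma(\Q,\rho)$.
As in~\cite{PS}, the flip~$(i,j)$ has \defn{$\pl$-label}~$i$ and \defn{$\nl$-label}~$j$.

Let~$w_k(I)$ denote the product of the word~$\Q_{\bar I \cap [k]}$.
The \defn{root function} of~$I$, introduced in~\cite{CLS}, is given by
\[
\rt(I,k) := w_{k-1}(I)(\alpha_{q_k}).
\]
The next statement is a form of the exchange property.
See~\cite[Proposition~3.9]{PS}, and~\cite[Lemma~2.6]{BC} for infinite groups.

\begin{proposition}
\label{prop:roots}
Let~$I$ be a facet of~$\SC(\Q,\rho)$.
\begin{enumerate}
\item The root function is a bijection from~$\bar I$ to~$\inv(\rho)$. The crossing with root~$\beta$ is the last position with root~$\beta$.
\item For~$i < j$, the pair~$(i,j)$ is a flip of~$I$ if and only if~$j \in \bar I$ and~$\rt(I,i) = \rt(I,j)$. This common root~$\beta$ is the \defn{direction} of the flip.
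\item This flip replaces~$w_{k-1}(I)$ by~$s_\beta w_{k-1}(I)$, and hence~$\rt(I,k)$ by~$s_\beta\rt(I,k)$, for $i < k \le j$. It leaves them unchanged for all other~$k$.
\item A position~$j$ is flipped in by a flip leading to~$I$ if and only if~$\rt(I,j) \in \Phi^-$.
\end{enumerate}
\end{proposition}

The \defn{ascents} and \defn{descents} of~$I$ are the elements of
\[
\Asc(I) := \{i \in I \mid \rt(I,i) \in \inv(\rho)\}
\quad\text{and}\quad
\Des(I) := \{j \in I \mid \rt(I,j) \in \Phi^-\}.
\]
Each ascent~$i$ is flipped out by a unique flip of~$I$, whose result we denote by~$f_i(I)$.

\begin{remark}[Locality]
\label{rem:locality}
Whether~$i$ is an ascent of~$I$ only depends on~$I \cap [i]$.
Moreover, if two facets~$I$ and~$J$ agree on the positions of~$[a,b-1]$, there is~$g \in W$ such that~$\rt(J,k) = g\,\rt(I,k)$ for all~$k \in [a,b]$.
In particular, $I$ and~$J$ have the same flips within~$[a,b-1]$.
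\end{remark}

\begin{remark}[Reversal]
\label{rem:reversal}
The map~$k \mapsto m+1-k$ induces an anti-isomorphism from~$\G(\Q,\rho)$ to~$\G(q_m \cdots q_1, \rho^{-1})$.
It exchanges ascents with descents, $\pl$-rising paths with $\nl$-rising paths, and $\pl$-falling paths with $\nl$-falling paths.
\end{remark}

\begin{example}
\label{exm:running}
Our running example is~$\Q = ststst$ and~$\rho = sts = tst$ in type~$A_2$.
Its increasing flip graph appears in Figure~\ref{fig:running}.
The root function of the facet~$123$ is $\alpha_s, \, \alpha_t, \, \alpha_s, \, \alpha_t, \, \alpha_s+\alpha_t, \, \alpha_s$, so its flips are $(1,6)$, $(2,4)$ and~$(3,6)$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->, >=latex, xscale=1.1]
\node (a) at (0,0) {$123$};
\node (b) at (2,1) {$134$};
\node (c) at (4,1) {$145$};
\node (d) at (6,1) {$156$};
\node (e) at (2,-1) {$126$};
\node (f) at (4,-1) {$236$};
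\node (g) at (6,-1) {$346$};
\node (h) at (8,0) {$456$};
\foreach \x/\y in {a/b, b/c, c/d, d/h, a/e, e/f, f/g, g/h, b/g, e/d} \draw (\x) -- (\y);
\draw[dashed] (a) -- (f);
\draw[dashed] (c) -- (h);
\end{tikzpicture}
\caption{The graph~$\G(ststst, sts)$. The two dashed flips are not cover relations.}
\label{fig:running}
\end{figure}

\subsection{Restriction to dihedral reflection subgroups}
\label{subsec:restriction}

Let~$W'$ be the subgroup generated by two distinct reflections, and let~$\Phi' := \{\beta \in \Phi \mid s_\beta \in W'\}$.
By M.~Dyer~\cite[Section~3]{Dyer}, there is a dihedral Coxeter system~$(W',S')$ whose positive roots are identified with~$\Phi' \cap \Phi^+$.
Each~$w \in W$ factors uniquely as~$w = \pi(w)\,v$ with~$\pi(w) \in W'$ and~$\inv(v) \cap \Phi' = \varnothing$, and the inversion set of~$\pi(w)$ in~$(W',S')$ is~$\inv(w) \cap \Phi'$.

The \defn{$W'$-class} of a facet~$I$ is the set of facets~$K$ such that~$w_k(K) \in W'w_k(I)$ for all~$k$.
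The following statement is a variant of~\cite[Proposition~3.11]{PS} and~\cite[Theorem~2.11]{BC}.

\begin{proposition}
\label{prop:restriction}
Let~$X := \{k \in [m] \mid \rt(I,k) \in \Phi'\}$ and~$\rho' := \pi(\rho)$.
There is a word~$\Q' = (q'_k)_{k \in X}$ on~$S'$ such that~$K \mapsto K \cap X$ is a bijection from the $W'$-class of~$I$ to the facets of~$\SC(\Q',\rho')$.
It preserves the flips and the root functions on~$X$.
\end{proposition}

\begin{proof}
Write~$w_k(I) = \pi(w_k(I))\,v_k$.
A position~$k$ lies in~$X$ if and only if right multiplication by~$q_k$ fixes the coset~$W'v_{k-1}$.
In this case, the element $q'_k := v_{k-1}q_kv_{k-1}^{-1} = \pi(v_{k-1}q_k)$ has the single inversion~$v_{k-1}(\alpha_{q_k})$ in~$\Phi'$, so it belongs to~$S'$.

By induction on~$k$, a subset~$K \subseteq [m]$ satisfies~$w_k(K) \in W'v_k$ for all~$k$ if and only if it agrees with~$I$ outside~$X$.
We then have~$w_k(K) = w'_k\,v_k$, where~$w'_k$ is the product of the letters of~$\Q'$ at the positions of~$\bar K \cap X \cap [k]$.
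Hence the root functions coincide on~$X$.
Such a set~$K$ is a facet if and only if~$w'_m = \rho'$ and~$|\bar K \cap X| = |\bar I \cap X|$, and this last number is the length~$|\inv(\rho) \cap \Phi'|$ of~$\rho'$ in~$(W',S')$.
This gives the bijection, which clearly preserves flips.
\end{proof}

We call~$(\Q',\rho')$ the \defn{restriction} of~$(\Q,\rho)$ to~$W'$ at~$I$.
We use it through the next lemma.

\begin{lemma}
\label{lem:wrap}
Let~$(i,j)$ be a flip of~$I$ with direction~$\beta$.
Assume that some crossing strictly between~$i$ and~$j$ has a root~$\gamma$ not orthogonal to~$\beta$, and consider the restriction to~$W' = \langle s_\beta, s_\gamma \rangle$ at~$I$.
Then~$W'$ has finite order~$2n \ge 6$, and~$\rho'$ is its longest element.
Moreover, the crossings~$c_1 < \dots < c_n$ of~$I$ in~$X$ satisfy~$i < c_1$ and~$c_n = j$, and the letters of~$\Q'$ at~$i, c_1, \dots, c_n$ alternate.
\end{lemma}

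\begin{proof}
The group~$W'$ is not abelian since~$\beta$ and~$\gamma$ are distinct non-orthogonal positive roots.
Let~$y$ be the non-empty subword of~$\Q'$ at the crossings strictly between~$i$ and~$j$.
Then~$q'_i\,y$ and~$y\,q'_j$ are reduced expressions of the same element, and they start with different letters.
In a dihedral group, only a longest element has two reduced expressions.
Since~$y\,q'_j$ is a factor of a reduced expression of~$\rho'$, it is the whole expression.
\end{proof}


\section{Rising paths, falling paths and homotopy types}
\label{sec:paths}

\subsection{Bruhat order and rising paths}

We start with a description of the increasing flip order which does not involve paths.

\begin{theorem}
\label{thm:bruhat}
For any Coxeter group, we have~$I \le J$ in~$\Gamma(\Q,\rho)$ if and only if $w_k(I) \le w_k(J)$ for all~$k \in [m]$.
The labeling~$\pl$ is an EL-labeling of~$\G(\Q,\rho)$, and there is a unique $\nl$-rising path from~$I$ to~$J$ whenever~$I \le J$.
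\end{theorem}

For finite groups, the second sentence is due to~\cite[Theorem~4.2]{PS}.
The componentwise Bruhat order on subexpressions is known as the path dominance order~\cite{EW}.
We denote it by~$\preceq$ until the theorem is proved.

\begin{lemma}
\label{lem:lifting}
Let~$I$ be a facet.
\begin{enumerate}
\item Let~$i \in \Asc(I)$ and~$u := w_{i-1}(I)$. If~$k \ge i$ and~$w_k(I) = uy_k$, then $w_k(f_i(I)) = u(q_i \star y_k)$. In particular,~$I \preceq f_i(I)$.
\item If~$I \preceq J$ with~$I \ne J$, then~$i := \min(I \symdif J)$ is an ascent of~$I$, and~$f_i(I) \preceq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let~$(i,j)$ be the flip.
For~$k < j$, the crossings of~$f_i(I)$ in~$[i,k]$ form a reduced expression of~$q_iy_k > y_k$.
For~$k \ge j$, they form a reduced expression of~$y_k$ starting with~$q_i$.
Their product is~$q_i \star y_k$ in both cases, and we conclude by~(B2).

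(2) We have~$w_{i-1}(I) = w_{i-1}(J) =: u$, so~$w_i(I) \le w_i(J)$ forces~$i \in I \ssm J$.
As $\rt(I,i) = \rt(J,i) \in \inv(\rho)$, the position~$i$ is an ascent of~$I$.
For~$k \ge i$, write $w_k(I) = uy_k$ and~$w_k(J) = uz_k$.
Then~$y_k \le z_k$ by~(B2), and thus~$q_i \star y_k \le q_i \star z_k = z_k$ by~(B1).
The result follows from~(1) and~(B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
If~$I \le J$, then~$I \preceq J$ by Lemma~\ref{lem:lifting}\,(1).
Conversely, if~$I \preceq J$, then iterating Lemma~\ref{lem:lifting}\,(2) gives a path from~$I$ to~$J$.
It is $\pl$-rising because~$f_i(I)$ and~$J$ agree on~$[i]$.

We conclude as in~\cite[Proposition~4.3]{PS}.
On any path from~$I$ to~$J$, the smallest $\pl$-label is flipped out and never flipped in, and no smaller position is touched.
This label is therefore~$\min(I \symdif J)$.
So the first label of the path is at least~$\min(I \symdif J)$, with equality if the path is $\pl$-rising.
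By induction, the $\pl$-rising path is unique and lexicographically first.
The assertion on~$\nl$ follows by reversal.
\end{proof}

\begin{remark}
The lexicographic property of~$\nl$ in~\cite[Theorem~4.2]{PS} has to be read through reversal, and we do not use it.
For~$\Q = ssstt$ and~$\rho = st$, two paths with the same endpoints have $\nl$-labels~$3,5$ and~$3,2,5$.
\end{remark}

Given two distinct facets, the first position where they differ is an ascent of one of them.
Hence~$\Gamma(\Q,\rho)$ has a maximum~$\hat 1$, and a minimum by reversal.
We need two further properties of its intervals.

\begin{proposition}
\label{prop:intervals}
Let~$I \le K \le J$ in~$\Gamma(\Q,\rho)$.
\begin{enumerate}
\item Each position of~$K \ssm J$ is a $\pl$-label of the $\pl$-rising path from~$I$ to~$J$. Each position of~$K \ssm I$ is an $\nl$-label of the $\nl$-rising path from~$I$ to~$J$.
\item If~$I$ and~$J$ lie in the same $W'$-class, then so does~$K$. Consequently, each $W'$-class is an interval of~$\Gamma(\Q,\rho)$, isomorphic to the corresponding~$\Gamma(\Q',\rho')$.
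\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on the size of~$[I,J]$, the case~$I = J$ being trivial.
Let~$i := \min(I \symdif J)$.
By Theorem~\ref{thm:bruhat}, the three facets agree on~$[i-1]$, so they have the same root~$\beta \in \inv(\rho)$ at~$i$.
Set~$K' := f_i(K)$ if~$i \in K$, and~$K' := K$ otherwise.
Lemma~\ref{lem:lifting}\,(2) gives~$f_i(I) \le K' \le J$.

Since~$K \ssm J \subseteq (K' \ssm J) \cup i$, the first claim of~(1) follows by induction, and the second by reversal.
In~(2), we have~$s_\beta = w_i(J)w_i(I)^{-1} \in W'$.
By Proposition~\ref{prop:roots}\,(3), the facet~$f_i(I)$ lies in the class of~$I$, and~$K'$ in that of~$K$.
By induction, $K'$ lies in the class of~$f_i(I)$.
Thus no path between two facets of a class leaves this class.
The last claim follows from Proposition~\ref{prop:restriction}, since~$\Gamma(\Q',\rho')$ has a minimum and a maximum.
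\end{proof}

We can now describe the cover relations.
A crossing~$j$ of~$I$ is \defn{movable} if~$I$ has a flip~$(i,j)$.
We then denote by~$a_j(I)$ the facet~$f_i(I)$ for the largest such~$i$.

\begin{corollary}
\label{coro:covers}
The facets covering~$I$ are the~$a_j(I)$, for~$j$ movable.
Any flip of~$I$ with $\nl$-label~$j$ leads to a facet larger than or equal to~$a_j(I)$.
\end{corollary}

\begin{proof}
If~$(i',j)$ and~$(i,j)$ are flips of~$I$ with~$i' < i$, then~$(i',i)$ is a flip from~$f_i(I)$ to~$f_{i'}(I)$.
This proves the second claim, and shows that all covers have the form~$a_j(I)$.
If~$a_c(I) \le a_j(I)$, then~$c = j$ by Proposition~\ref{prop:intervals}\,(1), since a single flip is a rising path.
\end{proof}

\subsection{Falling paths and homotopy types}

We say that a pair~$(I,J)$ of facets is \defn{facial} if
\[
I \ssm J \subseteq \Asc(I) \qquad\text{and}\qquad J \ssm I \subseteq \Des(J).
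\]

\begin{theorem}
\label{thm:homotopy}
Let~$I < J$ be two facets of any subword complex.
If~$(I,J)$ is facial and~$\Asc(I) \cap \Des(J) = \varnothing$, then~$\Delta(I,J)$ is homotopy equivalent to a sphere of dimension~$|I \ssm J|-2$, and~$\mu(I,J) = (-1)^{|I \ssm J|}$.
Otherwise, $\Delta(I,J)$ is contractible and~$\mu(I,J) = 0$.
\end{theorem}

For double root free complexes on finite groups, the M\"obius function~$\mu$ was found in~\cite[Corollary~5.7]{PS}.
P.~Hersh~\cite{Hersh} proved a similar dichotomy for oriented graphs of simple polytopes which are Hasse diagrams of lattices.
The graph of Figure~\ref{fig:running} is not a Hasse diagram, and its poset is not a lattice.
We nevertheless share with~\cite{Hersh} the idea of comparing an interval with a boolean poset by the fiber lemma.

For~$X \subseteq \Asc(I)$, let~$I^X$ be the facet obtained from~$I$ by flipping out the positions of~$X$ in decreasing order.
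By locality, these flips exist, and every $\pl$-falling path starting at~$I$ arises in this way from a unique set~$X$.

\begin{lemma}
\label{lem:falling}
The map~$X \mapsto I^X$ is order preserving.
Moreover, $I^X = J$ if and only if~$(I,J)$ is facial and
\[
I \ssm J \; \subseteq \; X \; \subseteq \; (I \ssm J) \cup \big(\Asc(I) \cap \Des(J)\big).
\]
\end{lemma}

\begin{proof}
Set~$D := \bar I \cup X$.
We claim that for~$a \le \min X$ and any~$k$, the product of the letters at the crossings of~$I^X$ in~$[a,k]$ is~$\delta(\Q_{D \cap [a,k]})$.
This is clear if~$X$ is empty or if~$k < \min X$.
Otherwise, let~$i := \min X$.
By induction on~$|X|$, the crossings of~$I^{X \ssm i}$ in~$[i+1,k]$ have product~$\delta(\Q_{D \cap [i+1,k]})$.
Lemma~\ref{lem:lifting}\,(1) then gives the claim for~$a = i$.
It extends to~$a < i$, since prepending the crossings in~$[a,i-1]$ keeps the word reduced.

In particular, $w_k(I^X) = \delta(\Q_{D \cap [k]})$, which increases with~$X$.
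This proves the first assertion.
It also shows that the crossings of~$I^X$ are obtained by scanning~$D$ from left to right and keeping each letter which increases the length.
Therefore, $I^X = J$ if and only if~$\bar J \subseteq D$ and~$D \cap J \subseteq \Des(J)$.
The first condition means that~$I \ssm J \subseteq X$, and the second that~$(J \ssm I) \cup (J \cap X) \subseteq \Des(J)$.
Since~$X \subseteq \Asc(I)$, this is the stated criterion.
\end{proof}

Together with reversal, this lemma makes explicit the equality of~\cite[Proposition~4.6]{PS}.

\begin{corollary}
\label{coro:falling}
The number of $\pl$-falling (resp.~$\nl$-falling) paths from~$I$ to~$J$ is $2^{|\Asc(I) \cap \Des(J)|}$ if~$(I,J)$ is facial, and~$0$ otherwise.
In the first case, the shortest one has~$|I \ssm J|$ flips, so it flips out exactly~$I \ssm J$ and flips in exactly~$J \ssm I$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
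For~$K > I$, consider the simplicial complex
\[
\Sigma_K := \{X \subseteq \Asc(I) \mid I^X \le K\}.
\]
It is a cone with apex~$i := \min(I \symdif K)$.
Indeed, let~$X \in \Sigma_K$ with~$i \notin X$.
As $I \le I^X \le K$, the facets~$I$ and~$I^X$ agree on~$[i-1]$, so all elements of~$X$ exceed~$i$.
Hence~$I^{X \cup i} = f_i(I^X) \le K$ by Lemma~\ref{lem:lifting}\,(2).

Let~$\Sigma := \{X \subseteq \Asc(I) \mid I^X < J\}$.
The map~$X \mapsto I^X$ sends the non-empty faces of~$\Sigma$ to the open interval between~$I$ and~$J$, and its fibers in the sense of Proposition~\ref{prop:Quillen} are the face posets of the cones~$\Sigma_K$.
So~$\Delta(I,J)$ is homotopy equivalent to~$\Sigma$.

If~$(I,J)$ is not facial, then~$\Sigma = \Sigma_J$ is contractible.
Otherwise, set~$X_0 := I \ssm J$ and~$X_1 := X_0 \sqcup (\Asc(I) \cap \Des(J))$.
By Lemma~\ref{lem:falling}, the faces of~$\Sigma_J$ containing~$X_0$ are the sets between~$X_0$ and~$X_1$, and~$\Sigma$ is obtained by removing them.
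We distinguish two cases.
\begin{enumerate}[(i)]
\item If~$X_0 \ne X_1$, this removal is a collapse, so~$\Sigma$ is contractible.
\item If~$X_0 = X_1$, then~$X_0$ is a maximal face of the cone~$\Sigma_J$, and thus contains its apex~$i$. Let~$Y := X_0 \ssm i$. The only faces of~$\Sigma_J$ containing~$Y$ are~$Y$ and~$X_0$. If~$Y$ is empty, then~$\Sigma = \{\varnothing\}$. Otherwise, $\Sigma$ is obtained by attaching the cell~$Y$ to the cone~$\Sigma_J \ssm \{Y, X_0\}$. In both situations, $\Sigma$ is homotopy equivalent to a sphere of dimension~$|X_0|-2$.
\end{enumerate}
Finally, $\mu(I,J)$ is the reduced Euler characteristic of~$\Delta(I,J)$.
\end{proof}

\begin{example}
In Figure~\ref{fig:running}, the pairs~$(123,346)$, $(123,456)$ and~$(123,236)$ are facial.
The first two give spheres of dimensions~$0$ and~$1$, up to homotopy.
The third gives a point, in accordance with~$3 \in \Asc(123) \cap \Des(236)$.
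\end{example}


\section{Shellability of the increasing flip poset}
\label{sec:shellability}

\subsection{Alternation free subword complexes}

An \defn{alternation} of~$\SC(\Q,\rho)$ consists of a facet~$I$ and of positions~$k_1 < \dots < k_5$ such that
\[
\rt(I,k_1) = \rt(I,k_3) = \rt(I,k_5) = \beta
\qquad\text{and}\qquad
\rt(I,k_2) = \rt(I,k_4) = \gamma,
\]
where~$\beta, \gamma \in \inv(\rho)$ are distinct and not orthogonal.
We call~$\SC(\Q,\rho)$ \defn{alternation free} if it has none.
In an alternation, $k_1$ and~$k_3$ are two flippable positions with the same root, that is, a double root in the sense of~\cite{PS}.
So double root free complexes are alternation free.
Our main result is the following.

\begin{theorem}
\label{thm:main}
For any non-empty subword complex~$\SC(\Q,\rho)$ on any Coxeter group, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $\SC(\Q,\rho)$ is alternation free;
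\item $\Gamma(\Q,\rho)$ is CL-shellable;
\item the dual of~$\Gamma(\Q,\rho)$ is CL-shellable;
\item $\Gamma(\Q,\rho)$ is shellable;
\item $\Gamma(\Q,\rho)$ is sequentially Cohen--Macaulay over some field.
\end{enumerate}
\end{theorem}

\begin{example}
The facet~$123$ of Example~\ref{exm:running} has an alternation at the positions $1,2,3,4,6$.
The complex~$\Delta(123,456)$ consists of two disjoint triangles joined by two edges, and is indeed not shellable.
\end{example}

In Section~\ref{subsec:obstruction}, we show that any alternation produces an interval of this kind.
For the converse, we order the atoms above a facet essentially by their $\nl$-labels.
The difficulty is that, with double roots, a crossing can move several times along a chain, and the order must then remember where it came from.
We compare consecutive flips in Section~\ref{subsec:pairs}, control the crossings which have already moved in Section~\ref{subsec:loose}, and build the ordering in Section~\ref{subsec:RAO}.

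\subsection{The dihedral obstruction}
\label{subsec:obstruction}

We say that a restriction~$(\Q',\rho')$ is \defn{long} if~$W'$ has finite order~$2n \ge 6$, if~$\rho'$ is its longest element, and if~$\Q'$ has an alternating subword of length~$n+3$.

\begin{lemma}
\label{lem:long}
A subword complex has an alternation if and only if it has a long restriction.
\end{lemma}

\begin{proof}
In a long restriction, take an alternating subword~$stst \cdots$ of length~$n+3$, and the facet whose crossings are its last~$n$ letters.
The first four letters and the last letter of this subword have roots~$\alpha_s, \alpha_t, \alpha_s, \alpha_t, \alpha_s$.
By Proposition~\ref{prop:restriction}, this is an alternation of~$\SC(\Q,\rho)$.

Conversely, consider an alternation.
The crossings with roots~$\beta$ and~$\gamma$ are the last occurrences of these roots.
Exchanging the names of~$\beta$ and~$\gamma$ if necessary, we can thus choose the five positions so that~$k_4$ and~$k_5$ are crossings.
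Apply Lemma~\ref{lem:wrap} to the flip~$(k_3,k_5)$: the letters of~$\Q'$ at~$k_3, c_1, \dots, c_n$ alternate.
Before~$c_1$, the root at a position of~$\Q'$ is the simple root of its letter.
So the letters at~$k_1, k_2, k_3$ alternate as well.
\end{proof}

\begin{proposition}
\label{prop:dihedral}
If~$(\Q',\rho')$ is long, then~$\Gamma(\Q',\rho')$ has two elements~$I < J$ such that the pure $(n-1)$-skeleton of~$\Delta(I,J)$ is disconnected.
\end{proposition}

\begin{proof}
Cut~$\Q'$ into maximal blocks~$B_1, B_2, \dots$ of equal consecutive letters.
There are at least~$n+3$ blocks.
Set~$l_r := \min B_r$ and~$u_r := \max B_r$.
In this proof, we represent a facet by the increasing sequence~$c = (c_1,\dots,c_n)$ of its crossings, which lie in blocks of alternating parities.
We call it \defn{odd} or \defn{even} according to the block of~$c_1$.
Two elements of a dihedral group satisfy~$y \le z$ if and only if~$y = z$ or~$\ell(y) < \ell(z)$.
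Theorem~\ref{thm:bruhat} therefore reads
\begin{equation}
\label{eq:dihedral}
c \le c' \iff
\begin{cases}
c'_r \le c_r \text{ for all } r \in [n] & \text{if $c$ and $c'$ have the same parity,} \\
c'_{r+1} \le c_r \text{ for all } r \in [n-1] & \text{otherwise.}
\end{cases}
\end{equation}
Take~$I := (l_4, \dots, l_{n+3})$ and~$J := (u_1, \dots, u_n)$.

By~\eqref{eq:dihedral}, an even facet lies in~$[I,J]$ if and only if~$c_r \in \{u_{r+1}, l_{r+3}\}$ for~$r < n$ and~$c_n \in B_{n+1} \cup \{l_{n+3}\}$.
These facets form a chain, consisting of
\[
E_r := (u_2, \dots, u_{r+1}, l_{r+4}, \dots, l_{n+3}) \qquad \text{for } 0 \le r \le n-1,
\]
with~$E_0 = I$, followed by the facets~$E'_y := (u_2, \dots, u_n, y)$ for~$y \in B_{n+1}$.
Similarly, an odd facet lies in~$[I,J]$ if and only if~$c_1 \in \{u_1\} \cup B_3$ and~$c_r \in \{u_r, l_{r+2}\}$ for~$r > 1$.
These facets form a chain, consisting of the~$O'_x := (x, l_4, \dots, l_{n+2})$ for~$x \in B_3$, followed by
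\[
O_r := (u_1, \dots, u_r, l_{r+3}, \dots, l_{n+2}) \qquad \text{for } 1 \le r \le n,
\]
with~$O_n = J$.
Each of these two chains has at least~$n$ elements in the open interval.

We now compare facets of different parities in the open interval, using~\eqref{eq:dihedral}.
An even facet is below an odd one only for~$E_r < O_{r'}$ with~$1 \le r < r' \le n-1$.
Suppose that an odd facet~$c$ is below an even facet~$c'$.
As~$n \ge 3$, we have~$u_3 \le c'_2 \le c_1$ and~$c'_n \le c_{n-1} \le l_{n+1}$.
Hence~$c = O'_{u_3}$ is the least odd facet and~$c' = E'_{l_{n+1}}$ is the greatest even facet.
They are respectively minimal and maximal in the open interval.

Consequently, a chain of the open interval involving both parities either has two elements, or is contained in~$\{E_1, \dots, E_r, O_{r+1}, \dots, O_{n-1}\}$ for some~$r$.
It has at most~$n-1$ elements.
So each chain with~$n$ elements involves a single parity, and both parities occur.
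\end{proof}

\subsection{Consecutive flips}
\label{subsec:pairs}

Consider a flip~$(i,j)$ from~$I$ to~$I'$ followed by a flip~$(i',j')$ from~$I'$ to~$I''$.
If their directions are not orthogonal, we say that they form a \defn{right pair} at~$I$ when~$i < i' < j < j'$, and a \defn{left pair} at~$I$ when~$i' < i < j' < j$.

\begin{lemma}
\label{lem:pairs}
If these two flips form neither a right pair nor a left pair, then
\begin{itemize}
\item either they \defn{merge}: $j' = i$, and~$(i',j)$ is a flip from~$I$ to~$I''$,
\item or they \defn{commute}: $(i',j')$ followed by~$(i,j)$ is also a path from~$I$ to~$I''$.
\end{itemize}
If they form a left pair, then there is a right pair~$(i',a), (i,b)$ at~$I$ with~$a < b < j$ and~$f_{i'}(I) \le I''$.
\end{lemma}

\begin{proof}
Let~$\beta$ and~$\gamma$ be the directions of~$(i,j)$ and~$(i',j')$.
If~$j' = i$, then $I'' = I \ssm i' \cup j$ and the flips merge.
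Otherwise, the four positions are distinct, since~$j$ is a descent of~$I'$.
By Proposition~\ref{prop:roots}\,(3), we have~$\rt(I,i') = \rt(I,j')$ unless exactly one of~$i'$ and~$j'$ lies between~$i$ and~$j$, and~$s_\beta(\gamma) \ne \gamma$.
This proves the first claim.

In a left pair, $j'$ is a crossing of~$I$ between~$i$ and~$j$, and its root~$s_\beta(\gamma)$ is not orthogonal to~$\beta$.
Apply Lemma~\ref{lem:wrap}, and let~$t,s,t$ be the letters of~$\Q'$ at~$i, c_1, c_2$.
The position~$i' < i$ has root~$\gamma \in \Phi'$ in~$I$, and~$\gamma \ne \beta$ since these are the roots of two distinct crossings of~$I'$.
So its letter is~$s$.
Therefore~$(i',c_1)$ and~$(i,c_2)$ are consecutive flips starting at~$I$, with the non-orthogonal directions~$\alpha_s$ and~$s(\alpha_t)$, and~$c_2 < c_n = j$.
Finally, $f_{i'}(I) \le I''$ by Lemma~\ref{lem:lifting}\,(2).
\end{proof}

\begin{example}
All four situations occur at the facet~$123$ of Figure~\ref{fig:running}.
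The flips $(3,6),(1,3)$ merge, the flips~$(1,6),(2,4)$ commute, the flips~$(2,4),(3,5)$ form a right pair, and the flips~$(3,6),(2,5)$ form a left pair.
\end{example}

\subsection{Loose crossings}
\label{subsec:loose}

A \defn{state} is a triple~$(I,\theta,F)$, with~$I$ a facet and $\theta \in [m+1]$, for which there is a facet~$H$ such that
\[
(H,I) \text{ is facial} \qquad\text{and}\qquad \bar H \cap [\theta-1] \; \subseteq \; F \; \subseteq \; \bar I \cap [\theta-1].
\]
A crossing of~$I$ is \defn{loose} if it is smaller than~$\theta$ and does not belong to~$F$.
The inclusions show that~$I \ssm H \subseteq [\theta,m]$ and that all loose crossings lie in~$H \ssm I$.
Thus the loose crossings have arrived from positions at least~$\theta$ along a falling path.
For example, $(I,m+1,\bar I)$ is a state without loose crossings, with~$H = I$.

\begin{lemma}
\label{lem:successor}
Let~$(I,\theta,F)$ be a state, and let~$(i,j)$ be a flip from~$I$ to~$I'$ with~$j < \theta$.
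Then
\[
(I',\theta',F') :=
\begin{cases}
(I', \, \theta, \, F) & \text{if } j \notin F, \\
(I', \, j, \, F \cap [j-1]) & \text{if } j \in F
\end{cases}
\]
is a state, which we call the \defn{successor} of~$(I,\theta,F)$ along this flip.
\end{lemma}

\begin{proof}
By Corollary~\ref{coro:falling}, there is an $\nl$-falling path from~$H$ to~$I$ with labels in $I \ssm H \subseteq [\theta,m]$.
It remains $\nl$-falling when we append~$(i,j)$, so~$(H,I')$ is facial by the same corollary.
The required inclusions are immediate.
\end{proof}

The next lemma is the key step.
It says that a loose crossing which can move to the left can also be sent back to a position at least~$\theta$, after a modification of the facet outside the relevant window.
The idea of skipping a flip in a path comes from~\cite[Lemma~5.3]{PS}.

\begin{lemma}
\label{lem:key}
Let~$x$ be a loose crossing of a state~$(I,\theta,F)$, and let~$(x',x)$ be a flip of~$I$.
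Then some facet~$I^\circ$ agrees with~$I$ on~$[x',\theta-1]$ and is the result of a flip~$(x,z)$ with~$z \ge \theta$.
\end{lemma}

\begin{proof}
Let~$X := H \ssm I$, so that~$I = H^X$, $x \in X$ and~$x' \notin X$.
By Corollary~\ref{coro:falling}, the corresponding $\pl$-falling path only flips in positions of~$I \ssm H \subseteq [\theta,m]$.
It passes through~$I^\circ := H^{X^\circ}$, where~$X^\circ := X \cap [x'+1,m]$, and we have
\[
H \ssm I^\circ = X^\circ \qquad\text{and}\qquad I^\circ \ssm H \subseteq [\theta,m].
\]
The remaining flips of the path flip out positions smaller than~$x'$ and flip in positions at least~$\theta$.
Hence~$I^\circ$ agrees with~$I$ on~$[x',\theta-1]$, and~$(x',x)$ is a flip of~$I^\circ$ by locality.
Let~$J$ be its result.

Since~$I^\circ$ agrees with~$H$ on~$[x']$, we have~$x' \in \Asc(H)$ and~$J = H^{X^\circ \cup x'}$.
So~$(H,J)$ is facial.
As~$x \in H$, we have
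\[
H \ssm J = (X^\circ \ssm x) \cup x' \qquad\text{and}\qquad J \ssm H = I^\circ \ssm H.
\]
By Corollary~\ref{coro:falling}, the shortest $\pl$-falling path from~$H$ to~$J$ therefore ends with a flip~$(x',z)$ where~$z \ge \theta$.
This flip starts at the facet~$K = J \ssm z \cup x'$, and we obtain $I^\circ = J \ssm x \cup x' = K \ssm x \cup z$.
\end{proof}

The absence of alternations is used only through the following consequence.

\begin{lemma}
\label{lem:noPairs}
Assume that~$\SC(\Q,\rho)$ is alternation free.
Let~$x$ be a loose crossing of a state~$(I,\theta,F)$, and let~$x' < y' < x < y < \theta$.
Then
\begin{enumerate}
\item $(x',x), (y',y)$ is not a right pair at~$I$, and
\item $(y',y), (x',x)$ is not a left pair at~$I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that it is, and take~$I^\circ$ and~$z$ from Lemma~\ref{lem:key}.
By locality, the same flips form a right pair at~$I^\circ$, say with directions~$\beta$ and~$\gamma$.
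The facet $K := I^\circ \ssm z \cup x$ has the flips~$(x,z)$ and~$(x',z)$, both with direction~$\beta$.
The second one leads to~$f_{x'}(I^\circ)$, whose roots at~$y'$ and~$y$ equal~$\gamma$.
By Proposition~\ref{prop:roots}\,(3), the roots of~$K$ at~$x' < y' < x < y < z$ are
\[
\beta, \quad s_\beta(\gamma), \quad \beta, \quad s_\beta(\gamma), \quad \beta.
\]
The roots~$\beta$ and~$s_\beta(\gamma)$ are not orthogonal, and they are distinct inversions of~$\rho$ since~$y$ and~$z$ are crossings of~$K$.
This is an alternation, a contradiction.

(2) Suppose that it is, and let~$(I',\theta',F')$ be the successor along~$(y',y)$.
Then $\theta' \ge y$, and~$x$ is still loose.
Apply Lemma~\ref{lem:key} to this state and to the flip~$(x',x)$ of~$I'$.
We obtain~$z \ge y$ and a facet~$I^\circ$ which agrees with~$I'$ on~$[x',y-1]$.
By locality, $(x',x)$ is a flip of~$I^\circ$, say with direction~$\beta$, and~$y'$ is a crossing of~$I^\circ$ whose root~$\gamma \ne \beta$ is not orthogonal to~$\beta$.
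We have~$\rt(I^\circ,y) = -\gamma$, again by locality, and~$\rt(I^\circ,z) = -\beta$.
In particular,~$z > y$.

Apply Lemma~\ref{lem:wrap} to the flip~$(x',x)$ of~$I^\circ$.
The letters of~$\Q'$ at~$x', c_1, \dots, c_n = x$ alternate.
After~$c_n$, a position of~$\Q'$ has root~$-\beta$ if and only if it carries the same letter as~$c_n$.
So the letters at~$x', c_1, \dots, c_n, y, z$ alternate and the restriction is long.
This contradicts Lemma~\ref{lem:long}.
\end{proof}

\subsection{A recursive atom ordering}
\label{subsec:RAO}

For a set~$F$ of crossings of~$I$, define
\[
U(I,F) := \{J \mid J \ge a_j(I) \text{ for some movable } j \in F\}.
\]
By Corollary~\ref{coro:covers}, a facet~$J$ belongs to~$U(I,F)$ if and only if some path from~$I$ to~$J$ has its first $\nl$-label in~$F$.
Both (R1) and~(R2) will follow from the next statement.

\begin{proposition}
\label{prop:transport}
Assume that~$\SC(\Q,\rho)$ is alternation free.
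If~$(I',\theta',F')$ is the successor of a state~$(I,\theta,F)$ along a flip~$(i,j)$, then
\[
U(I',F') = U(I,F') \cap [I',\hat 1].
\]
\end{proposition}

\begin{proof}
All labels in this proof are $\nl$-labels.
Note that~$j < \theta$ and that $F \cap [j-1] \subseteq F' \subseteq F \ssm j$.

\smallskip
\emph{First inclusion.}
Let~$(i',j')$ be a flip from~$I'$ to~$I''$ with~$j' \in F'$.
We show that~$I'' \in U(I,F')$ by applying Lemma~\ref{lem:pairs} to~$(i,j)$ and~$(i',j')$.
These flips do not merge, since~$j'$ is a crossing of~$I$.
If they commute, we are done.
If they form a right pair, then~$F'$ contains~$j' > j$, so~$j$ is loose and~$j' < \theta$, contradicting Lemma~\ref{lem:noPairs}\,(1).
If they form a left pair, there is a right pair~$(i',a), (i,b)$ at~$I$ with~$a < b < j$ and~$f_{i'}(I) \le I''$.
By Lemma~\ref{lem:noPairs}\,(1), the crossing~$a$ is not loose.
Hence~$a \in F \cap [j-1] \subseteq F'$, and~$I'' \in U(I,F')$.

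\smallskip
\emph{Second inclusion.}
Let~$J \ge I'$ with~$J \notin U(I',F')$.
Consider the $\nl$-rising path $I' = K_0 \to \dots \to K_p = J$, and its labels~$j_1 < \dots < j_p$.
None of them lies in~$F'$.
Otherwise, let~$j_r$ be the first which does.
The previous labels are smaller than~$\theta'$ and are not in~$F'$, so each of the triples $(K_1,\theta',F'), \dots, (K_{r-1},\theta',F')$ is the successor of the preceding one, starting from~$(K_0,\theta',F')$.
The first inclusion then gives $J \in U(K_{r-1},F') \subseteq \dots \subseteq U(K_0,F')$, a contradiction.
In particular, the labels~$j_r$ smaller than~$j$ do not lie in~$F$.

We now prepend the flip~$(i,j)$ to this path and sort the result.
We maintain a path from~$I$ to~$J$ made of three parts:
\begin{itemize}
\item a rising path from~$I$ to some facet~$L$, whose labels are among the~$j_r$ and are smaller than~$j$ and than all labels of the third part;
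\item one flip of~$L$ with label~$j$;
\item a final segment of the path~$K_0 \to \dots \to K_p$.
\end{itemize}
Initially,~$L = I$.
At each step, $(L,\theta,F)$ is a state by Lemma~\ref{lem:successor}.
Suppose that the third part starts with a label~$j_r < j$, and consider the two consecutive flips labeled~$j$ and~$j_r$.
They do not form a right pair, since~$j_r < j$.
If they formed a left pair, then~$j_r$ would be a loose crossing of~$(L,\theta,F)$, contradicting Lemma~\ref{lem:noPairs}\,(2).
By Lemma~\ref{lem:pairs}, we can thus merge or commute them.
We get a path of the same form, with a shorter third part.

Two consecutive flips never have the same label, so this process ends with the $\nl$-rising path from~$I$ to~$J$.
Its labels belong to~$\{j, j_1, \dots, j_p\}$, which is disjoint from~$F'$.
On the other hand, if~$a_c(I) \le J$, then~$c$ is a label of this path by Proposition~\ref{prop:intervals}\,(1).
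We conclude that~$J \notin U(I,F')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove that (i) implies~(ii).
Given a state~$(I,\theta,F)$, order the crossings of~$I$ by listing first~$F$ and then~$\bar I \ssm F$, each increasingly.
By Corollary~\ref{coro:covers}, this induces an order on the atoms of~$[I,\hat 1]$.
We show by descending induction on~$I$ that it is a recursive atom ordering.

Let~$j$ be a movable crossing, let~$I' := a_j(I)$, and let~$F_j$ be the set of crossings listed before~$j$.
In each of the following cases, we name a state whose successor along the flip from~$I$ to~$I'$ has the form~$(I',\theta',F_j)$.
\begin{itemize}
\item If~$j \in F$, then~$F_j = F \cap [j-1]$, and we take~$(I,\theta,F)$.
\item If~$j$ is loose, then~$F \subseteq F_j \subseteq \bar I \cap [\theta-1]$ and~$j \notin F_j$, and we take~$(I,\theta,F_j)$.
\item If~$j \ge \theta$, then~$F_j = \bar I \cap [j-1]$, and we take~$(I,m+1,\bar I)$.
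\end{itemize}
By Proposition~\ref{prop:transport}, the set of facets above both~$I'$ and an atom preceding~$I'$ is~$U(I',F_j)$.
Its minimal elements are the atoms~$a_c(I')$ of~$[I',\hat 1]$ with~$c \in F_j$, which gives~(R2).
By induction, the state~$(I',\theta',F_j)$ provides a recursive atom ordering of~$[I',\hat 1]$ starting with exactly these atoms, which gives~(R1).
We obtain~(ii) by applying this to the state~$(I,m+1,\bar I)$, where~$I$ is the minimum of~$\Gamma(\Q,\rho)$.

The implications (ii)$\,\Rightarrow\,$(iv)$\,\Rightarrow\,$(v) were recalled in Section~\ref{sec:posets}.
If (i) fails, there is a long restriction~$(\Q',\rho')$ by Lemma~\ref{lem:long}, and~$\Gamma(\Q',\rho')$ is an interval of~$\Gamma(\Q,\rho)$ by Proposition~\ref{prop:intervals}\,(2).
Then (v) fails by Propositions~\ref{prop:dihedral} and~\ref{prop:SCM}.
Finally, a poset and its dual have the same order complex.
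So the equivalence of (ii) and~(iv) for the reversed subword complex is the equivalence of (iii) and~(iv).
\end{proof}

\begin{remark}
If~$\SC(\Q,\rho)$ is double root free, then every flip is a cover relation by Corollary~\ref{coro:covers}, and~$\Gamma(\Q,\rho)$ is EL-shellable by Theorem~\ref{thm:bruhat}, for any Coxeter group.
With double roots, our order on the atoms above a facet depends on the chain used to reach it.
We do not know whether EL-shellability can be added to the equivalent conditions of Theorem~\ref{thm:main}.
\end{remark}

\subsection{Three families of examples}

\subsubsection{Multicluster complexes}

Let~$W$ be finite with longest element~$w_\circ$, let~$\mathrm{c}$ be a reduced expression of a Coxeter element, and let~$\mathrm{w}_\circ(\mathrm{c})$ be the $\mathrm{c}$-sorting word of~$w_\circ$.
The \defn{multicluster complex} of~\cite{CLS} is~$\SC(\mathrm{c}^k\mathrm{w}_\circ(\mathrm{c}), w_\circ)$.
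In type~$A_r$, its facets are the $k$-triangulations of a convex $(r+2k+1)$-gon.

\begin{corollary}
For~$k \ge 1$, the poset~$\Gamma(\mathrm{c}^k\mathrm{w}_\circ(\mathrm{c}), w_\circ)$ is shellable if and only if~$k = 1$ or~$W$ is abelian.
\end{corollary}

\begin{proof}
For~$k = 1$, the complex is double root free~\cite[Section~5.2]{PS}.
If~$W$ is abelian, distinct positive roots are orthogonal.
Otherwise, choose non-commuting~$s,t \in S$ with~$s$ before~$t$ in~$\mathrm{c}$, and take the facet formed by the positions of~$\mathrm{c}^k$.
Its root function contains~$\alpha_s, \alpha_t, \alpha_s, \alpha_t$ within~$\mathrm{c}^2$, and later~$\alpha_s$ at a crossing.
\end{proof}

\subsubsection{Repeated letters}

The next statement provides many shellable posets with double roots, starting for instance from the Cambrian lattices.

\begin{corollary}
Let~$\tilde\Q$ be obtained from~$\Q$ by replacing each letter by any positive number of consecutive copies.
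Then~$\Gamma(\tilde\Q,\rho)$ is shellable if and only if~$\Gamma(\Q,\rho)$ is.
\end{corollary}

\begin{proof}
A facet~$\tilde I$ of~$\SC(\tilde\Q,\rho)$ has at most one crossing among the copies of each letter.
It thus determines a facet~$I$ of~$\SC(\Q,\rho)$, and every facet arises in this way.
On the copies of~$q_k$, the root function of~$\tilde I$ equals~$\rt(I,k)$, except after a crossing, where it is negative.
So~$\tilde I$ has an alternation if and only if~$I$ has one.
\end{proof}

\subsubsection{Fully commutative elements}

An element~$\rho$ is \defn{fully commutative} if all its reduced expressions are related by commutations.
Equivalently, none of them contains an alternating factor~$sts \cdots$ whose length is the order of~$st$, for non-commuting~$s,t \in S$, see~\cite{Stembridge}.

\begin{corollary}
The poset~$\Gamma(\Q,\rho)$ is shellable for every word~$\Q$ containing a reduced expression of~$\rho$ if and only if~$\rho$ is fully commutative.
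\end{corollary}

\begin{proof}
Suppose that a reduced expression of~$\rho$ contains such a factor, preceded by a prefix with product~$u$.
Inserting~$tst$ just before the factor creates an alternation with~$\beta = u(\alpha_t)$ and~$\gamma = u(\alpha_s)$.
Conversely, consider an alternation, chosen as in the proof of Lemma~\ref{lem:long} so that~$k_4$ and~$k_5$ are crossings.
The flip~$(k_3,k_5)$ reverses the order of the crossings with roots~$\gamma$ and~$\beta$.
Since commutations only exchange orthogonal roots, $\rho$ is not fully commutative.
\end{proof}


\end{document}
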